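# Brownian Selections of Multifunctions and the Flows They Generate

Claude

*Autonomous unpublished manuscript*

## 1 - Introduction

Let $F:[0,T]\times\mathbb R^n\to 2^{\mathbb R^n}$, $n\ge2$, be a Lipschitz multifunction whose values are nonempty and compact. Refining [3], Bressan and Crasta [5] constructed by an iterative procedure a measurable selection $f(t,x)\in \operatorname{ext}F(t,x)$ whose Cauchy problems are uniquely solvable, with continuous dependence on the data.

There is a much more direct way to pick extreme points. Given a vector $p$, set
$$H(t,x,p)\doteq\max_{v\in F(t,x)}\langle p,v\rangle,\qquad F^p(t,x)\doteq\big\{v\in\overline{co}\,F(t,x);\ \langle p,v\rangle=H(t,x,p)\big\}.\tag{1.1}$$
For a continuous path $w$, consider the problem
$$\dot x(t)\in F^{w(t)}(t,x(t)),\qquad x(t_0)=x_0.\tag{1.2}$$
This is the state equation of the maximum principle, with $w$ in place of the adjoint vector. Solutions always exist, but they need be neither unique nor extremal. For example, let $F(x)=\{\pm(1,x_1)\}$ near the origin of $\mathbb R^2$. If $w\equiv(0,1)$, infinitely many solutions leave the origin. If $w\equiv(0,-1)$, the only forward solution is $x\equiv0$, and its velocity is not in $F$.

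Bressan proposed to remove both defects by letting $w$ be a Brownian path. The Wiener measure would then induce a probability measure on the extremal solutions. This program is presented by Colombo and Goncharov in [8]. They complete it when $F$ does not depend on $x$. In the plane, they construct such a measure when $F$ is a Lipschitz segment, and they find exposed solutions for a class of Hölder multifunctions. In arbitrary dimension, Bressan [4] proved that all solutions are extremal for a residual set of paths $w$, while Bressan and Staicu [6] obtained a probability measure on extremal solutions by a different construction. To our knowledge, for Brownian $w$ and a general Lipschitz $F$, both uniqueness and extremality have remained open.

Here we prove both, in every dimension and for all initial data at once. The assumption is the following, where $d_H$ is the Hausdorff distance.

**(A)** *$F$ has nonempty compact values contained in $\overline B(0,M)$, is Borel measurable in $t$, and satisfies $d_H(F(t,x),F(t,y))\le L|x-y|$.*

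We write $\mathcal{AC}$ for $W^{1,1}([0,T];\mathbb R^n)$, and $\exp F$ for the set of exposed points of $\overline{co}\,F$. Thus $\exp F\subseteq\operatorname{ext}F\subseteq F$. Brownian motions may have any initial distribution.

**Theorem 1.** *Let $F$ satisfy (A), and let $w$ be a Brownian motion on the unit sphere $S^{n-1}$ or in $\mathbb R^n$. Then almost every path $w$ has the following properties.*

*(i) For every $(t_0,x_0)\in[0,T]\times\mathbb R^n$, the problem (1.2) has exactly one solution $x(\cdot,t_0,x_0)$ on $[0,T]$.*

*(ii) Along each solution, $F^{w(t)}(t,x(t))$ is a single point for a.e. $t$. In particular $\dot x(t)\in\exp F(t,x(t))$ a.e.*

*(iii) The map $(t_0,x_0)\mapsto x(\cdot,t_0,x_0)$ is continuous into $\mathcal{AC}$, and $(t,t_0,x_0)\mapsto x(t,t_0,x_0)$ is locally Hölder continuous with every exponent less than $1$.*

*Moreover, for fixed $t_0,t\in(0,T]$, the homeomorphism $x(t,t_0,\cdot)$ almost surely belongs to $W^{1,q}_{loc}$ for all $q<\infty$.*

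In particular, the lexicographic maximum of $F^{w(t)}(t,x)$ is an explicit selection of $\operatorname{ext}F$ which generates a continuous flow. Uniqueness holds for the whole upper semicontinuous, convex valued inclusion (1.2), so this flow is also stable under perturbations. On the other hand, [5] treats some non-Lipschitz multifunctions which Theorem 1 does not cover.

We derive Theorem 1 from a version of the Cauchy–Lipschitz theorem in which the Lipschitz condition is imposed only in a negative Sobolev norm. Let $\Sigma$ be a unit sphere, a flat torus or a Euclidean space. For a bounded measurable function $\varphi$ on $\Sigma$, put
$$\|\varphi\|_*\doteq\sup\Big\{\Big|\int_\Sigma\varphi\psi\,dp\Big|;\quad\psi\in C_c^\infty(\Sigma),\ \int_\Sigma\big(|\psi|+|\nabla\psi|\big)\,dp\le1\Big\}.$$
Consider Borel maps $b:[0,T]\times\mathbb R^n\times\Sigma\to\mathbb R^n$ such that
$$|b|\le M,\qquad\|b(t,x,\cdot)-b(t,y,\cdot)\|_*\le L|x-y|\qquad\forall t,x,y.\tag{1.3}$$
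Let $\mathcal B(M,L)$ be the smallest class which contains all such maps that are continuous in $x$, and is closed under pointwise limits of sequences. Its members still satisfy (1.3), but may be discontinuous in every variable. We call $\mathcal B$ the union of these classes.

**Theorem 2.** *Let $b\in\mathcal B$ and let $w$ be a Brownian motion on $\Sigma$. For almost every path $w$, the problem*
$$\dot x(t)=b(t,x(t),w(t)),\qquad x(t_0)=x_0\tag{1.4}$$
*has a unique Carathéodory solution on $[0,T]$ for every $(t_0,x_0)$. The flow has the Hölder and Sobolev regularity stated in Theorem 1.*

The case $b(t,x,p)=f(t,x+p)$, with $f$ bounded and Borel, gives Davie's uniqueness theorem [9]. In general, $(w,x)$ is a degenerate diffusion whose drift is discontinuous in the variable that carries no noise. The results of [15] and [7] on such systems require, in that variable, either $C^2$ regularity or Hölder regularity together with a hypoellipticity condition.

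Single valued examples show that uniqueness fails for Hölder continuous $F$. Extremality persists down to the exponent $1/2$, and in general no further.

**Theorem 3.** *Let $w$ be a Brownian motion on $S^{n-1}$.*

*(i) For almost every path $w$, property (ii) of Theorem 1 holds simultaneously for all bounded, compact valued $F$ which are Hölder continuous in $(t,x)$ with exponent $1/2$.*

*(ii) Let $n\ge3$, $0<\alpha<1/2$, and let $w(0)$ be a given point. There is a bounded $\alpha$-Hölder multifunction $F$ with compact convex values such that, almost surely, (1.2) with $(t_0,x_0)=(0,0)$ has a solution satisfying $\dot x\notin\operatorname{ext}F(t,x)$ on a set of positive measure. If $n\geq4$, $F$ can be taken independent of $t$.*

Theorems 1 and 2 are proved in section 3. The starting point is that $F^p$ is the subdifferential in $p$ of the function $H$, which is Lipschitz in $x$. This yields (1.3). The derivative in $p$ which is lost in (1.3) is recovered, in an energy estimate, from the generator of $w$. As a result, the flows of smooth approximations of (1.4) are almost Lipschitz, uniformly in the approximation, and every solution of (1.4) can be compared with them. We use three devices from the theory of additive noise: parabolic systems for the moments of derivatives, due to Beck, Flandoli, Gubinelli and Maurelli [2]; Davie's dyadic chaining [9]; and Shaposhnikov's version of van Kampen's uniqueness argument [14].

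Theorem 3 is proved in section 4. Section 5 contains the following consequences of Theorems 1 and 2.

(i) A generic continuous path $w$, in the sense of Baire, also generates a continuous flow of exposed solutions.

(ii) The induced probability measure charges every neighborhood of every solution of $\dot x\in\overline{co}\,F(t,x)$ with the given initial point.

(iii) Lipschitz control systems admit explicit bang-bang feedbacks which are robust to measurement errors, and Brownian measurement noise makes every Borel output feedback well posed.

## 2 - Preliminaries

Let $F$ be bounded and compact valued, measurable in $t$ and continuous in $x$. For each $t$, the map $(x,p)\mapsto F^p(t,x)$ is upper semicontinuous with nonempty compact convex values. Hence (1.2) has a solution on $[0,T]$ for every continuous $w$ and all initial data; see [1, 10].

**Lemma 1.** *Let $F$ be as above. Assume that $w_\nu\to w$, $y_\nu\to y$, $\zeta_\nu\to0$ and $\zeta'_\nu\to0$ uniformly on $[0,T]$, where $y_\nu\in\mathcal{AC}$ and*
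$$\dot y_\nu(t)\in F^{w_\nu(t)}\big(t,y_\nu(t)+\zeta_\nu(t)\big)+\zeta'_\nu(t)\qquad\text{a.e.}$$
*Then $\dot y(t)\in F^{w(t)}(t,y(t))$ a.e. If these sets are singletons for a.e. $t$, then $y_\nu\to y$ in $\mathcal{AC}$.*

**Proof.** The functional $\Lambda(v)=\int_0^T\operatorname{dist}\big(v(t),F^{w(t)}(t,y(t))\big)\,dt$ is convex and continuous on $L^1$. By upper semicontinuity and dominated convergence, $\Lambda(\dot y_\nu)\to0$. Since $\dot y_\nu\rightharpoonup\dot y$, we get $\Lambda(\dot y)=0$. In the case of singletons, $\Lambda(\dot y_\nu)=\|\dot y_\nu-\dot y\|_{L^1}$. Q.E.D.

In the rest of this section $\Sigma$ is a sphere or a torus of dimension $m$, and $dp$ is normalized to have mass one. For Brownian motion on manifolds we refer to [12]; its generator is $\frac12\Delta$. We reserve the symbols $\mathbf P,\mathbf E$ for the stationary motion, whose initial distribution is $dp$. This motion is invariant under time reversal. For $0<\tau\le1$, the heat kernel at time $\tau$ is bounded by $C\tau^{-m/2}$. Hence, for any initial distribution,
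$$\operatorname{Prob}(E)\le C\tau^{-m/2}\,\mathbf P(E)\qquad\text{if the event $E$ depends only on }w|_{[\tau,T]}.\tag{2.1}$$

Clearly $\|\varphi\|_*\le\|\varphi\|_\infty$, and multiplication by a smooth function is bounded for $\|\cdot\|_*$. Testing with $\psi=uv$ gives, for smooth $u,v$ and with $L^2$ norms on the right,
$$\Big|\int_\Sigma\varphi\,uv\,dp\Big|\le\|\varphi\|_*\big(\|u\|\,\|v\|+\|u\|\,\|\nabla v\|+\|v\|\,\|\nabla u\|\big).\tag{2.2}$$

We mollify in $p$ by averaging over rotations, or translations, with a smooth weight. This increases neither $\|\cdot\|_\infty$ nor $\|\cdot\|_*$. The operator has a smooth kernel, so the mollified function satisfies
$$\|\varphi^\varepsilon\|_\infty\le C_\varepsilon\|\varphi\|_*.\tag{2.3}$$

The next estimate is a form of the standard $L^2$ bound for Feynman–Kac semigroups.

**Lemma 2.** *Let $I$ be an interval of length $\tau\le1$. Let $\varphi:I\times\Sigma\to\mathbb R^n$ be bounded and Borel, with $\|\varphi(t,\cdot)\|_*\le\delta$ for all $t$. Then, for every $q<\infty$,*
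$$\Big\|\int_I\varphi(t,w(t))\,dt\Big\|_{L^q(\mathbf P)}\le C_q\,\delta\sqrt\tau,$$
*where $C_q$ depends only on $q$ and $n$.*

**Proof.** We may assume that $\delta>0$ and that $\varphi$ is scalar. We may also assume that it is smooth. Indeed, its mollifications in $(t,p)$ satisfy the same bound and converge in $L^1(dt\,dp)$, so that the integrals converge in $L^1(\mathbf P)$.

Let $I=[a,a']$ and $V=\pm\varphi/(\delta\sqrt\tau)$. The function
$$u(s,p)\doteq\mathbf E\Big[\exp\int_s^{a'}V(t,w(t))\,dt\ \Big|\ w(s)=p\Big]$$
solves $u_s+\frac12\Delta u+Vu=0$, with $u(a')=1$. By (2.2),
$$-\frac12\frac d{ds}\|u\|^2\le-\frac12\|\nabla u\|^2+\frac1{\sqrt\tau}\big(\|u\|^2+2\|u\|\,\|\nabla u\|\big)\le\frac3\tau\|u\|^2.$$
Hence $\mathbf E\exp\int_IV\,dt\le\|u(a)\|\le e^3$ for both signs, and the moment bounds follow. Q.E.D.

## 3 - Proof of the main theorem

We first prove Theorem 2, and begin with a reduction. Solutions which start in a bounded set remain in a bounded set, and a Euclidean Brownian path is bounded on $[0,T]$. We may therefore multiply $b$ by a cut-off function of $x$, and also of $p$ if $\Sigma$ is Euclidean, and extend it periodically in these variables. Countably many cut-offs suffice. We may then rescale $x$ by a large factor, and extend $b$ by zero to later times. All these operations commute with pointwise limits, and preserve (1.3) up to a change of constants.

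We thus assume that $\Sigma$ is compact, that $T$ is an integer, and that $b\in\mathcal B_0$. Here $\mathcal B_0$ is defined like $\mathcal B(1,L)$, using only maps which are $\mathbb Z^n$-periodic in $x$. Constants may depend on $n,\Sigma,T,L$, but not otherwise on $b$.

Put $Q=[0,1]^n$, and let $Y$ be the set of $1$-Lipschitz maps $[0,T]\to\mathbb R^n$. Let $\mathcal D_k$ be the family of closed dyadic subintervals of $[0,T]$ of length $2^{-k}$. Throughout this section, $\tau=2^{-k}$.

**Lemma 3.** *For $b\in\mathcal B_0$ and $I\in\mathcal D_k$ there is a Borel function $Z_I(b)\in[0,\infty]$ of $w|_I$ such that*
$$\|Z_I(b)\|_{L^q(\mathbf P)}\le C_q\,\tau^{4/3}\qquad\forall q<\infty,$$
*and, for every continuous path $w$,*
$$\Big|\int_I\big[b(t,y(t),w(t))-b(t,\tilde y(t),w(t))\big]\,dt\Big|\le Z_I(b)\tag{3.1}$$
*whenever $y,\tilde y\in Y$ satisfy $|y-\tilde y|\le n\tau$ at some point of $I$.*

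**Proof.** Assume first that $b$ is continuous in $x$. For $J\in\mathcal D_j$ define
$$X_J\doteq\max\Big\{\Big|\int_J\big[b(t,z,w(t))-b(t,z',w(t))\big]dt\Big|;\quad z,z'\in2^{-j}\mathbb Z^n,\ |z-z'|\le7n\,2^{-j}\Big\}.$$
By periodicity this is a maximum of at most $C2^{jn}$ random variables. For $q\ge6n$, Lemma 2 gives
$$\|X_J\|_{L^q(\mathbf P)}\le C_q\,2^{jn/q}\,2^{-3j/2}\le C_q\,2^{-4j/3}.$$

Given $y\in Y$, let $y_j$ be the step function whose value inside $J\in\mathcal D_j$ is a point of $2^{-j}\mathbb Z^n$ nearest to $y(\min J)$. Then $|y_j-y|\le2n\,2^{-j}$. Hence $|y_j-y_{j-1}|\le6n\,2^{-j}$, and $|y_k-\tilde y_k|\le7n\tau$ on $I$. Since $b$ is continuous in $x$, we can pass from $y_k$ to $y$, and from $\tilde y_k$ to $\tilde y$, by telescoping sums. This proves (3.1) with
$$Z_I(b)\doteq2\sum_{j\ge k}\ \sum_{J\in\mathcal D_j,\,J\subseteq I}X_J.$$
The $L^q$ norm of this sum is at most $C_q\sum_{j\ge k}2^{j-k}2^{-4j/3}\le C_q'\tau^{4/3}$.

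Now suppose that the lemma holds, with these constants, for maps $b_\nu\in\mathcal B_0$ converging pointwise to $b$. By dominated convergence and Fatou's lemma it holds for $b$ with the same constants, taking $Z_I(b)=\liminf Z_I(b_\nu)$. It therefore holds on all of $\mathcal B_0$. Q.E.D.

The central estimate is the following.

**Lemma 4.** *Let $b\in\mathcal B_0$ be smooth, and let $\Phi_{s,t}$ be the flow of (1.4) from time $s$ to time $t$. Then*
$$\mathbf E\int_Q|D\Phi_{s,t}(x)|^q\,dx\le C_q\qquad\forall s,t\in[0,T],\ q<\infty.\tag{3.2}$$

**Proof.** We may take $q$ to be an even integer and, by time reversal, $s\le t$. Fix $t$ and a component $\Phi^i$ of the flow. Define the symmetric tensor
$$U_{j_1\dots j_q}(s,x,p)\doteq\mathbf E\big[\partial_{j_1}\Phi^i_{s,t}(x)\cdots\partial_{j_q}\Phi^i_{s,t}(x)\ \big|\ w(s)=p\big],$$
where $\partial_j=\partial/\partial x_j$. It is smooth, periodic in $x$, and satisfies $|U(t,x,p)|=1$.

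For $\xi\in\mathbb R^n$, the process $r\mapsto\big(\Phi_{s,r}(x),\,w(r),\,D\Phi_{s,r}(x)\xi\big)$ is a diffusion with smooth coefficients. Its generator is
$$\tfrac12\Delta_p+b\cdot\nabla_x+(D_xb\,\xi)\cdot\nabla_\xi.$$
The polynomial $\sum U_{j_1\dots j_q}\xi_{j_1}\cdots\xi_{j_q}$ is the conditional expectation of $(D\Phi^i_{s,t}(x)\xi)^q$, so it solves the backward Kolmogorov equation. Comparing coefficients, we obtain
$$\partial_sU+\tfrac12\Delta_pU+b\cdot\nabla_xU+\mathcal AU=0,\qquad(\mathcal AU)_{j_1\dots j_q}=\sum_{r=1}^q\sum_{l=1}^n\partial_{j_r}b_l\ U_{j_1\dots j_{r-1}\,l\,j_{r+1}\dots j_q}.$$
Multiply by $U$ and integrate over $Q\times\Sigma$. With norms in $L^2(Q\times\Sigma)$, this gives
$$-\frac12\frac d{ds}\|U\|^2+\frac12\|\nabla_pU\|^2=\int_Q\int_\Sigma\Big(\langle\mathcal AU,U\rangle-\frac12(\operatorname{div}_xb)\,|U|^2\Big)\,dp\,dx.\tag{3.3}$$

The integrand is a linear combination of products of one derivative $\partial_jb_l$ and two components of $U$, with coefficients depending only on $n,q$. By (1.3), $\|\partial_jb_l(s,x,\cdot)\|_*\le L$. We apply (2.2) for each fixed $x$, and then the Cauchy–Schwarz inequality in $x$. The right hand side of (3.3) is thus at most
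$$C_q\big(\|U\|^2+\|U\|\,\|\nabla_pU\|\big)\le C_q'\|U\|^2+\tfrac12\|\nabla_pU\|^2.$$
Gronwall's lemma now bounds $\|U(s)\|$. Since $q$ is even,
$$\mathbf E\int_Q|\partial_j\Phi^i_{s,t}|^q\,dx=\int_Q\int_\Sigma U_{j\dots j}(s,x,p)\,dp\,dx\le\|U(s)\|,$$
which proves (3.2). Q.E.D.

**Remark 1.** There is no dissipation in $x$ in (3.3), and none is needed. After the transport term has been integrated by parts, $b$ enters only through $D_xb$, and (2.2) costs only a derivative of $U$ in the direction of the noise.

**Proof of Theorem 2.**

**1.** *Choice of the paths.* For each $k$ we choose a smooth $b_k\in\mathcal B_0$ such that
$$R_k\doteq\sum_{z\in\tau\mathbb Z^n\cap Q}\int_\tau^T\big|b(t,z,w(t))-b_k(t,z,w(t))\big|\,dt\qquad\text{satisfies}\qquad\mathbf ER_k\le\tau^k.$$
To do so, first mollify $b$ in $(t,p)$. This gives convergence in $L^1(dt\,dp)$ at each of the finitely many points $z$. By (1.3) and (2.3) the resulting map is Lipschitz in $x$, so a further mollification in $x$ converges uniformly.

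Let $\Phi^k$ be the flow of $b_k$, and let $\mathcal T_k$ be the set of multiples of $\tau$ in $[\tau,T]$. Fix $0<\varepsilon\le1/100$. We claim that almost surely, for all large $k$,
$$Z_I(b)+Z_I(b_k)+R_k\le\tau^{5/4}\qquad\forall I\in\mathcal D_k,\ I\subseteq[\tau,T],\tag{3.4}$$
$$|\Phi^k_{s,t}(x)-\Phi^k_{s,t}(x')|\le\tau^{-\varepsilon}|x-x'|^{1-\varepsilon}\qquad\forall s,t\in\mathcal T_k,\ |x-x'|\le1.\tag{3.5}$$
Indeed, let $q\ge n/\varepsilon$. By Morrey's inequality and periodicity, the left hand side of (3.5) is at most $C_q\|D\Phi^k_{s,t}\|_{L^q(Q)}|x-x'|^{1-\varepsilon}$. By Lemmas 3 and 4 and Markov's inequality, the $\mathbf P$-probability that (3.4) or (3.5) fails is therefore at most
$$C_q\big(\tau^{q/12-1}+\tau^{k-5/4}+\tau^{q\varepsilon-2}\big).$$
Both conditions involve only $w|_{[\tau,T]}$. Taking $q$ large, the claim follows from (2.1) and the Borel–Cantelli lemma. We fix a path for which it holds for every rational $\varepsilon\in(0,1/100]$.

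**2.** *Existence.* Let $k$ be large, and let $y,\tilde y\in Y$ satisfy $\|y-\tilde y\|_\infty\le\tau$. Up to a set of measure at most $2\tau$, any subinterval of $[0,T]$ is a union of intervals $I$ as in (3.4). Hence
$$\Big|\int_{t_0}^t\big[b(r,y(r),w(r))-b(r,\tilde y(r),w(r))\big]\,dr\Big|\le T\tau^{1/4}+4\tau.$$
The Picard operator of (1.4) is therefore a continuous map of the compact convex set $\{y\in Y;\ y(t_0)=x_0\}$ into itself. By Schauder's theorem it has a fixed point.

**3.** *Comparison with the smooth flows.* Let $y$ be any solution of the equation in (1.4). Let $s,s'$ be the endpoints, in either order, of an interval $I$ as in (3.4), and let $z\in\tau\mathbb Z^n$ be nearest to $y(s)$. We apply (3.1) to $b$ and the curves $y$, $z$, and then to $b_k$ and the curves $\Phi^k_{s,\cdot}(y(s))$, $z$. This yields
$$\big|y(s')-\Phi^k_{s,s'}(y(s))\big|\le Z_I(b)+R_k+Z_I(b_k)\le\tau^{5/4}.$$
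For arbitrary $s,t\in\mathcal T_k$, let $r_0=s,r_1,\dots,r_\ell=t$ be the consecutive points of $\mathcal T_k$ from $s$ to $t$. Then
$$y(t)-\Phi^k_{s,t}(y(s))=\sum_{j=1}^{\ell}\Big[\Phi^k_{r_j,t}\big(y(r_j)\big)-\Phi^k_{r_j,t}\big(\Phi^k_{r_{j-1},r_j}(y(r_{j-1}))\big)\Big].$$
By (3.5), it follows that
$$\big|y(t)-\Phi^k_{s,t}(y(s))\big|\le\frac T\tau\cdot\tau^{-\varepsilon}\cdot\tau^{5(1-\varepsilon)/4}\le T\tau^{1/5}.\tag{3.6}$$

**4.** *Uniqueness and regularity.* Let $y,\tilde y$ be two solutions, let $s,t\in[0,T]$, and assume that $\delta\doteq|y(s)-\tilde y(s)|\le1/2$. Replace $s$ and $t$ by points of $\mathcal T_k$ within distance $\tau$. From (3.5) and (3.6) we get
$$|y(t)-\tilde y(t)|\le2\tau+2T\tau^{1/5}+\tau^{-\varepsilon}(\delta+2\tau)^{1-\varepsilon}\tag{3.7}$$
for all $k\ge k_0$, where $k_0$ depends only on $w$ and $\varepsilon$.

If $\delta=0$, letting $k\to\infty$ proves uniqueness. If $\delta>0$ is small, we choose $k$ with $\delta^5/2<\tau\le\delta^5$ and obtain $|y(t)-\tilde y(t)|\le C\delta^{1-6\varepsilon}$. Solutions are $1$-Lipschitz in time, and those with data $(t_0,x_0)$ and $(t_0',x_0')$ differ at time $t_0$ by at most $|x_0-x_0'|+|t_0-t_0'|$. The Hölder continuity of the flow follows.

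Finally, fix $s,t>0$ and choose $s_k,t_k\in\mathcal T_k$ converging to $s,t$. By (3.6), $\Phi^k_{s_k,t_k}\to x(t,s,\cdot)$ locally uniformly. By Lemma 4, Fatou's lemma and (2.1), almost surely $\liminf_k\|D\Phi^k_{s_k,t_k}\|_{L^q(Q)}<\infty$ for every integer $q$. Hence $x(t,s,\cdot)\in W^{1,q}_{loc}$ for all $q<\infty$. Q.E.D.

To pass from the equation to the inclusion, we must know that no Lipschitz curve can slide along the set where $F^p$ is multivalued, even if the curve is chosen with knowledge of the whole path $w$.

**Lemma 5.** *Let $c\in\mathcal B$ be such that $c(t,x,\cdot)=0$ a.e. on $\Sigma$, for every $(t,x)$. Then, almost surely, every Lipschitz curve $y$ satisfies $c(t,y(t),w(t))=0$ for a.e. $t$.*

**Proof.** By the reduction made at the beginning of this section, we may assume that $c\in\mathcal B_0$ and $y\in Y$. Since $w(t)$ has a density for $t>0$, almost surely $c(t,z,w(t))=0$ for a.e. $t$ and all dyadic points $z$. As in step 1, almost surely $Z_I(c)\le\tau^{5/4}$ for all large $k$ and all $I$ as in (3.4). Comparing $y$ on each $I$ with a dyadic constant, we obtain
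$$\Big|\int_0^tc(r,y(r),w(r))\,dr\Big|\le T\tau^{1/4}+2\tau.$$
Hence this integral vanishes for every $t$. Q.E.D.

The lemma applies to scalar functions as well, by identifying $c$ with $c\,e_1$.

**Proof of Theorem 1.** Consider first $\Sigma=S^{n-1}$. On this sphere $H$ is bounded by $M$, is $L$-Lipschitz in $x$, and is $M$-Lipschitz in $p$. For $i<j$ define the skew-symmetric matrix $A_{ij}$ by $A_{ij}p=p_ie_j-p_je_i$. If $|p|=1$, every $v\in\mathbb R^n$ satisfies
$$v=\langle v,p\rangle p+\sum_{i<j}\langle v,A_{ij}p\rangle A_{ij}p.\tag{3.8}$$
For $h\ne0$ set
$$d^h_{ij}(t,x,p)\doteq\frac{H(t,x,e^{hA_{ij}}p)-H(t,x,p)}h.$$
These functions are Borel, continuous in $x$, and bounded by $M$. Since rotations preserve $dp$,
$$\begin{aligned}\Big|\int\big[d^h_{ij}(t,x,p)-d^h_{ij}(t,y,p)\big]\psi(p)\,dp\Big|&=\Big|\int\big[H(t,x,p)-H(t,y,p)\big]\frac{\psi(e^{-hA_{ij}}p)-\psi(p)}h\,dp\Big|\\&\le L|x-y|\int|\nabla\psi|\,dp.\end{aligned}\tag{3.9}$$
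The formula for the directional derivatives of a support function gives
$$\lim_{h\to0+}d^h_{ij}=\max_{v\in F^p(t,x)}\langle v,A_{ij}p\rangle,\qquad\lim_{h\to0-}d^h_{ij}=\min_{v\in F^p(t,x)}\langle v,A_{ij}p\rangle.\tag{3.10}$$
The bound (3.9) is uniform in $h$. Therefore the pointwise limits
$$b\doteq\lim_{h\to0+}\Big(Hp+\sum_{i<j}d^h_{ij}\,A_{ij}p\Big),\qquad c\doteq\lim_{h\to0+}\sum_{i<j}\big(d^h_{ij}-d^{-h}_{ij}\big)$$
belong to $\mathcal B$. By (3.8) and (3.10), $c\ge0$ and
$$c(t,x,p)=0\quad\Longrightarrow\quad F^p(t,x)=\{b(t,x,p)\}.\tag{3.11}$$
Each $d^h_{ij}(t,x,\cdot)$ has integral zero. So does $c(t,x,\cdot)$, which must then vanish a.e.

By Lemma 5 and (3.11), for almost every path $w$ and every Lipschitz curve $y$,
$$F^{w(t)}(t,y(t))=\{b(t,y(t),w(t))\}\qquad\text{for a.e. }t.$$
This proves (ii), and shows that (1.2) and (1.4) have the same solutions. Theorem 2 yields (i), together with the Hölder and Sobolev regularity. Continuity in $\mathcal{AC}$ then follows from Lemma 1.

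If $\Sigma=\mathbb R^n$, we use instead $d^h_i=[H(t,x,p+he_i)-H(t,x,p)]/h$ for $0<|h|\le1$, and set
$$b\doteq\lim_{h\to0+}\sum_id^h_i\,e_i,\qquad c\doteq\lim_{h\to0+}\sum_i(d^h_i-d_i^{-h}).$$
After multiplication by any smooth cut-off function of $p$, these maps belong to $\mathcal B$, by the computation (3.9) with translations in place of rotations. Again (3.11) holds, and $c(t,x,\cdot)=0$ a.e. because a convex function is a.e. differentiable. Since each path is bounded on $[0,T]$, we conclude as before. Q.E.D.

**Remark 2.** For a probability density $\psi$, the integral $\int b(t,x,p)\psi(p)\,dp$ is a generalized Steiner point of $\overline{co}\,F(t,x)$. The bound (3.9) expresses the known Lipschitz continuity of such selections [11]. What matters here is that it involves only the $W^{1,1}$ norm of $\psi$.

## 4 - Hölder continuous multifunctions

**Proof of Theorem 3 (i).** Let $\Pi_t$ be the orthogonal projection onto $w(t)^\perp$. For fixed $t<T$ and $a\in\mathbb Z^n$, consider the event
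$$\big|w(s)-w(t)-\sqrt\tau\,\Pi_ta\big|<\sqrt\tau\qquad\forall s\in[t+\tau,t+2\tau].\tag{4.1}$$
Given $w(t)$, the process $r\mapsto\tau^{-1/2}\big(w(t+\tau r)-w(t)\big)$ converges in law, as $\tau\to0$, to a Brownian motion in $w(t)^\perp$. The conditional probability of (4.1) thus has a positive lower limit. It follows that (4.1) occurs for infinitely many $\tau=1/k$ with positive conditional probability, and hence almost surely by Blumenthal's zero-one law.

Call $t$ *good* if this happens for every $a\in\mathbb Z^n$. By Fubini's theorem, for almost every path, almost every $t$ is good. Fix such a path; its choice does not involve $F$.

Let $x$ solve (1.2). Since $x$ is Lipschitz, $t\mapsto\overline{co}\,F(t,x(t))$ is $1/2$-Hölder, say with constant $K$. Let $u(t)$ and $v(t)$ be the lexicographic maximum and minimum of $F^{w(t)}(t,x(t))$. If the conclusion fails, Lusin's theorem gives a compact set $E$ of positive measure on which $u,v$ are continuous and $u\ne v$.

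By the maximality of $u(s)$ and $v(t)$, each of the numbers $\langle u(s)-v(t),w(s)\rangle$ and $\langle v(t)-u(s),w(t)\rangle$ is at least $-K|s-t|^{1/2}$. Thus
$$\langle u(s)-v(t),\,w(s)-w(t)\rangle\ge-2K|s-t|^{1/2}.\tag{4.2}$$
Let $t\in E$ be a good point of density of $E$. The vector $\eta=u(t)-v(t)$ is nonzero and orthogonal to $w(t)$. Given $a$, let $\tau\to0$ along a sequence satisfying (4.1), and choose $s\in E\cap[t+\tau,t+2\tau]$. Dividing (4.2) by $\sqrt\tau$ and passing to the limit, we find
$$\langle\eta,a\rangle+|\eta|\ge-3K.$$
This cannot hold for all $a\in\mathbb Z^n$. Q.E.D.

The counterexample rests on the fact that one Hölder function can reproduce all slightly smoother paths along Lipschitz curves.

**Lemma 6.** *Let $0<\alpha<\beta<1/2$. Let $\Gamma$ be the set of maps $\gamma:\mathbb R\to\mathbb R^2$ which vanish for $t\le0$ and satisfy $|\gamma|\le1$ and $|\gamma(t)-\gamma(s)|\le|t-s|^\beta$. There is a bounded $\alpha$-Hölder map $\theta:\mathbb R\times\mathbb R^2\to\mathbb R^2$ such that every $\gamma\in\Gamma$ has the form*
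$$\gamma(t)=\theta(t,\xi(t))$$
*for some $\frac12$-Lipschitz curve $\xi$ with $\xi(0)=0$.*

**Proof.** Let $\rho=10^{-4}$, and let $N$ be a multiple of $3$, sufficiently large in terms of $\alpha,\beta$. Constants $C$ may depend on $N$. For $k\ge1$ put $\delta_k=N^{-k}$ and $s_k=\rho^k\delta_k$.

The points $(j-\frac13)\delta_k$, $j\in\mathbb Z$, will be called nodes of level $k$. Let $\sigma_k(t)$ be the fractional part of $t/\delta_k+\frac13$. Since $3$ divides $N$,
$$\sigma_l=\tfrac13\quad\text{at every node of level }k<l.\tag{4.3}$$

**1.** *Encoding.* Given $\gamma=(\gamma_1,\gamma_2)\in\Gamma$, set $r_1=\gamma_1$ and $r_2=\gamma_2$. Inductively, let $g_k$ be the continuous function, affine between consecutive nodes of level $k$, whose value at each node is $r_k/\delta_k^\beta$ rounded towards zero to an integer. Put $r_{k+2}=r_k-\delta_k^\beta g_k$. We claim that
$$|g_k|\le3N^{2\beta},\qquad|\dot g_k|\le3/\delta_k,\qquad|r_{k+2}|\le3\delta_k^\beta,\qquad g_k(t)=0\ \text{ for }t\le\tfrac23\delta_k.\tag{4.4}$$

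Assume this for all smaller indices. The first bound follows from the bound on $r_k$. On an interval of length $\delta_k$, the oscillation of $r_k/\delta_k^\beta$ is at most
$$1+3\sum_{l<k}(\delta_k/\delta_l)^{1-\beta}\le2.$$
Rounding errors are less than $1$, so the second and third bounds follow. For $t\le\frac23\delta_k$ all the earlier $g_l$ vanish, so that $|r_k(t)|<\delta_k^\beta$. This gives the last assertion, and proves (4.4). In particular,
$$\gamma_1=\sum_{k\text{ odd}}\delta_k^\beta g_k,\qquad\gamma_2=\sum_{k\text{ even}}\delta_k^\beta g_k.\tag{4.5}$$

Write $g_k=a_k+m_k\sigma_k$, where the integers $a_k,m_k$ are constant between consecutive nodes and $|m_k|\le3$. Define
$$\xi_\gamma\doteq\sum_{k\ge1}s_k\big(a_k+m_k\sigma_k,\ m_k\sigma_k(1-\sigma_k)\big).$$
The $k$-th term is continuous, vanishes at $t=0$, and has Lipschitz constant at most $6\rho^k$. Hence $\xi_\gamma(0)=0$ and $\xi_\gamma$ is $\frac12$-Lipschitz.

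**2.** *Decoding.* Fix $t$ and $\gamma,\tilde\gamma\in\Gamma$. From now on $a_k,m_k$ denote the differences of the corresponding integers at time $t$. Then
$$\eta\doteq\xi_\gamma(t)-\xi_{\tilde\gamma}(t)=\sum_ks_kV_k,\qquad V_k=(V_k^1,V_k^2)=\big(a_k+m_k\sigma_k,\ m_k\sigma_k(1-\sigma_k)\big),$$
with $|m_k|\le6$, $|V^1_k|\le6N^{2\beta}$ and $|V_k^2|\le3/2$. Since $2\beta<1$ and $N$ is large,
$$\sum_{j>k}s_j\big(|V_j^1|+|V_j^2|\big)\le\rho s_k,\qquad\sum_{j\ge k}s_j|V^2_j|\le2s_k.\tag{4.6}$$
We claim that
$$s_j|V_j^1|\le C|\eta|\qquad\forall j.\tag{4.7}$$

Let $k$ be the first index with $(a_k,m_k)\ne(0,0)$; if there is none, there is nothing to prove. If $|V_k|\ge1/100$, then (4.6) gives $|\eta|\ge s_k/200$, and (4.7) follows.

Assume then that $|V_k|<1/100$. This forces $m_k\ne0$ and $d\doteq\min\{\sigma_k,1-\sigma_k\}<1/50$. At the nearest node of level $k$, the integer $g_k-\tilde g_k$ has absolute value at most $1/100+6d<1$, so it vanishes. Therefore
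$$V_k=m_kd\,(\pm1,\ 1-d).\tag{4.8}$$
Put $z=s_k|m_k|d=s_k|V^1_k|$. Let $l>k$ be the next index with $(a_l,m_l)\ne(0,0)$, and put $s_l=0$ if there is none. It suffices to show that $\max\{z,s_l\}\le C|\eta|$.

If $z\ge8s_l$, the second component of $\eta$ has absolute value at least $z/2-2s_l\ge z/4$, as required.

If $z<8s_l$, then $d\,\delta_k\le8\rho\,\delta_l$. Hence $d\le8\rho$ and, by (4.3), $|\sigma_l-\frac13|\le8\rho$. Consider the linear form $\lambda(V)=V^1\mp V^2$, with the sign opposite to the one in (4.8). We have
$$s_k|\lambda(V_k)|=zd\le64\rho\,s_l.$$
On the other hand, $\lambda(V_l)$ equals $a_l+m_l\sigma_l^2$ or $a_l+m_l(2\sigma_l-\sigma_l^2)$. At $\sigma_l=\frac13$ these expressions become $a_l+m_l/9$ and $a_l+5m_l/9$. Both are nonzero multiples of $1/9$, because $|m_l|\le6$ and $(a_l,m_l)\ne(0,0)$. Thus $|\lambda(V_l)|\ge1/9-96\rho$. By (4.6),
$$|\lambda(\eta)|\ge\big(\tfrac19-96\rho-64\rho-\rho\big)s_l\ge s_l/20.$$
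This completes the proof of (4.7).

**3.** By (4.7) and the boundedness of $V^1_k$, we have $|V^1_k|\le C(|\eta|/s_k)^\alpha$. For $N$ large, $N^{\alpha-\beta}\rho^{-\alpha}<1$. Hence (4.5) yields
$$|\gamma(t)-\tilde\gamma(t)|\le C|\eta|^\alpha\sum_k\delta_k^\beta s_k^{-\alpha}\le C\,|\xi_\gamma(t)-\xi_{\tilde\gamma}(t)|^\alpha.$$
Since $\tilde\gamma$ is bounded and $\beta$-Hölder, and $\xi_{\tilde\gamma}$ is Lipschitz, it follows that
$$|\gamma(t)-\tilde\gamma(s)|\le C\big(|t-s|+|\xi_\gamma(t)-\xi_{\tilde\gamma}(s)|\big)^\alpha\qquad\forall s,t.$$
The formula $\theta(t,\xi_\gamma(t))\doteq\gamma(t)$ therefore defines an $\alpha$-Hölder map on the union of the graphs of the curves $\xi_\gamma$. We extend each component by McShane's theorem, and truncate. Q.E.D.

**Proof of Theorem 3 (ii).** After a rotation, $w(0)=e_3$. Choose $\beta\in(\alpha,1/2)$, take $\theta$ from Lemma 6, and define
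$$F(t,x)\doteq\big\{\big(u,\ \langle u,\theta(t,x_1,x_2)\rangle,\ 0,\dots,0\big);\quad u\in\mathbb R^2,\ |u|\le1\big\}.$$
Almost every path $w$ is Hölder continuous with an exponent greater than $\beta$. Hence there is $t^*>0$ such that $\gamma\doteq-(w_1,w_2)/w_3$, restricted to $[0,t^*]$ and extended by constants, belongs to $\Gamma$. Let $\xi$ be the corresponding curve, and set
$$x(t)\doteq\Big(\xi(t),\ \int_0^t\langle\dot\xi,\gamma\rangle\,ds,\ 0,\dots,0\Big),\qquad t\in[0,t^*].$$
The whole ellipse $F(t,x(t))$ is orthogonal to $w(t)$, so it coincides with $F^{w(t)}(t,x(t))$. Since $|\dot\xi|\le1/2$, the velocity $\dot x(t)$ lies in its relative interior for a.e. $t\le t^*$. Any continuation of this solution to $[0,T]$ has the required property.

If $n\ge4$, let the fourth component of all vectors in $F$ be $1$, and replace $t$ by $x_4$ in the argument of $\theta$. Then $\langle w(t),\cdot\rangle$ is still constant on $F(x(t))$, and the same argument applies. Q.E.D.

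## 5 - Applications

In the first three corollaries, $F$ satisfies (A) and paths take values in $S^{n-1}$. A continuous path is called *regular* if it has properties (i) and (ii) of Theorem 1. For Lipschitz multifunctions, our first result adds uniqueness to the generic extremality proved in [4].

**Corollary 1.** *The regular paths form a dense $G_\delta$ subset $\mathcal W$ of $C([0,T];S^{n-1})$. The solution of (1.2) depends continuously, in $\mathcal{AC}$, on $(w,t_0,x_0)\in\mathcal W\times[0,T]\times\mathbb R^n$.*

**Proof.** Let $\mathcal C_N$ be the set of paths for which the inclusion in (1.2) has two solutions $y,\tilde y$, possibly equal, which agree at some time and satisfy
$$|y(0)|\le N,\qquad\|y-\tilde y\|_\infty+\int_0^T\operatorname{diam}F^{w(t)}(t,y(t))\,dt\ge\frac1N.$$
The complement of $\mathcal W$ is $\bigcup_N\mathcal C_N$. The diameter of $F^p(t,x)$ is upper semicontinuous in $(x,p)$. Hence each $\mathcal C_N$ is closed, by Ascoli's theorem, Lemma 1 and Fatou's lemma. By Theorem 1, $\mathbf P(\mathcal W)=1$. Since $\mathbf P$ charges every nonempty open set of paths, $\mathcal W$ is dense. The continuity follows from Ascoli's theorem, Lemma 1 and uniqueness. Q.E.D.

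In particular, the solution is a Borel function of $w\in\mathcal W$, and its law is well defined. The next result is a probabilistic form of the relaxation theorem.

**Corollary 2.** *Let $\mathcal M\subset C([0,T];\mathbb R^n)$ be the set of solutions of $\dot x\in\overline{co}\,F(t,x)$, $x(0)=\bar x$. If $w$ is a Brownian motion, the law of $x(\cdot,0,\bar x)$ is concentrated on the solutions of $\dot x\in\exp F(t,x)$, and its support is all of $\mathcal M$.*

**Proof.** The set $\mathcal M$ is closed, so it only remains to show that every $y\in\mathcal M$ lies in the support. We use the extremal aiming rule of Krasovskii and Subbotin [13].

Write $x=x(\cdot,0,\bar x)$ and $\eta=y-x$. By Theorem 1 and Corollary 1, applied on $[0,t]$, the value $x(t)$ is almost surely a Borel function of $w|_{[0,t]}$. Divide $[0,T]$ into intervals $[t_j,t_{j+1}]$ of equal length $\delta$. Set $p_j=\eta(t_j)/|\eta(t_j)|$, or $p_j=e_1$ if $\eta(t_j)=0$. By the Markov property and the support theorem for Brownian motion, the event
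$$\int_{t_j}^{t_{j+1}}|w(t)-p_j|\,dt\le\delta^2\qquad\text{for all }j\tag{5.1}$$
has positive probability.

For a.e. $t\in[t_j,t_{j+1}]$ we have
$$\big|\eta-|\eta|w\big|\le4M\delta+2MT|w-p_j|,\qquad\langle w,\dot\eta\rangle\le H(t,y,w)-H(t,x,w)\le L|\eta|.$$
Hence $\langle\eta,\dot\eta\rangle\le L|\eta|^2+C(\delta+|w-p_j|)$. On the event (5.1), Gronwall's lemma gives $\|\eta\|_\infty^2\le C\delta$. Since $\delta$ can be arbitrarily small, $y$ lies in the support. Q.E.D.

We conclude with the control system
$$\dot x=g(t,x,u),\qquad u\in U.\tag{5.2}$$
Here $U\subset\mathbb R^\ell$ is compact, and $g$ is continuous, bounded by $M$, and $L$-Lipschitz in $x$. The multifunction $F(t,x)=g(t,x,U)$ then satisfies (A).

**Corollary 3.** *Let $w$ be a regular path, and let $\bar u(t,x)$ be the lexicographically first maximizer of $\langle w(t),g(t,x,\cdot)\rangle$ on $U$.*

*(a) For every $(t_0,x_0)$, the equation $\dot x=g(t,x,\bar u(t,x))$ has a unique solution with $x(t_0)=x_0$. It satisfies $\dot x\in\exp F(t,x)$ a.e.*

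*(b) Let $\zeta_\nu,\zeta_\nu'\to0$ uniformly, and assume that*
$$\dot x_\nu=g\big(t,x_\nu,\bar u(t,x_\nu+\zeta_\nu(t))\big)+\zeta'_\nu(t),\qquad x_\nu(t_0)\to x_0.$$
*Then $x_\nu$ converges to this solution in $\mathcal{AC}$.*

**Proof.** The map $g(t,x,\bar u(t,x))$ is a selection of $F^{w(t)}(t,x)$, so (a) follows from the regularity of $w$. In (b), $\dot x_\nu$ lies within distance $L|\zeta_\nu|+|\zeta'_\nu|$ of $F^{w(t)}(t,x_\nu+\zeta_\nu)$. Ascoli's theorem, Lemma 1 and uniqueness give the conclusion. Q.E.D.

**Corollary 4.** *In (5.2), let $U$ be convex. Let $h:\mathbb R^n\to\mathbb R^m$ be a Lipschitz output map, $\kappa:[0,T]\times\mathbb R^m\to U$ any Borel map, and $w$ a Brownian motion in $\mathbb R^m$. Then the conclusions of Theorem 2 hold for*
$$\dot x=g\big(t,x,\kappa(t,h(x)+w(t))\big).$$

**Proof.** Every bounded measurable $\varphi$ on $\mathbb R^m$ satisfies $\|\varphi(\cdot+a)-\varphi(\cdot+a')\|_*\le\|\varphi\|_\infty|a-a'|$. Hence $b(t,x,p)=g(t,x,\kappa(t,h(x)+p))$ satisfies (1.3) with the constant $L'=L+M\operatorname{Lip}(h)$, which does not depend on $\kappa$. The maps $\kappa$ for which $b\in\mathcal B(M,L')$ thus include all continuous ones, and they form a class closed under pointwise limits. Since $U$ is compact and convex, this class contains all Borel maps into $U$. Q.E.D.
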